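\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[title]{appendix}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\diag}{\operatorname{diag}}

\title{\textbf{An elementary proof of the\\ Avni--Gelander coset theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
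\vspace{-1.5em}
\begin{abstract}
Avni and Gelander showed that a linear group, one of whose cosets has a single characteristic polynomial, has a Zariski closure with solvable identity component. For general fields their proof relies on $\ell$-adic cohomology. We give a short proof by linear algebra that is the same in every characteristic. Given a one-parameter torus in the identity component, the Cayley--Hamilton theorem produces an automorphism of a finitely generated module over the coordinate ring. Up to a constant, its determinant is a character of the identity component that is nontrivial on the torus. The commutator subgroup of the identity component therefore contains no nontrivial torus, and is unipotent.
\end{abstract}

\section{Introduction and main theorem}

We denote the characteristic polynomial $\det(zI-A)$ of a square matrix $A$ by $\chi_A$. Varieties and algebraic groups are reduced, and are identified with their points over an algebraically closed field. A \emph{unit} on an affine variety is an invertible element of its coordinate ring, and a \emph{character} of an algebraic group is an algebraic homomorphism to the multiplicative group.

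Gelander conjectured that a complex linear group with a coset lying in one conjugacy class is virtually solvable \cite[Conjecture~9.3]{Gelander}. Avni and Gelander settled this by means of the following result \cite[Theorem~1.1]{AG}, which we prove anew.

\begin{theorem}[Avni--Gelander]\label{thm:main}
Let $H$ be a subgroup of $\GL_d(k)$, where $k$ is an arbitrary field, and let $K$ be its Zariski closure in $\GL_d(\overline k)$. If some $x\in\GL_d(k)$ satisfies
\begin{equation}\label{eq:hypothesis}
\chi_{xh}=\chi_x\qquad(h\in H),
\end{equation}
then the identity component $K^\circ$ is solvable. Hence $H$ is virtually solvable.
\end{theorem}

Among the consequences drawn in \cite{AG} is the theorem of Formanek and Procesi~\cite{FP} that $\operatorname{Aut}(F_n)$ is not linear for $n\geq3$.

The only earlier proofs of Theorem~\ref{thm:main} known to us are the two in~\cite{AG}. Both contract the coset inside $\GL_d$ and contradict this with a cohomology class of degree three. The first is confined to $\C$; it uses a Levi decomposition and integration over $\SU(2)$. The second covers all fields. It computes the \'etale cohomology of $\GL_d$ in low degrees, evaluates a class on the representation ring of $\SL_2$, and then follows that class through a semisimplification, a unipotent quotient and an isogeny.

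Here the obstruction is a regular function. Let $\lambda(u)=\diag(u^{n_1},\ldots,u^{n_d})$ be a one-parameter subgroup of $G=K^\circ$. We construct, as a single determinant, a unit $f$ on $xG$ with
\[
f(y\lambda(u))=u^{D}f(y),\qquad D=\tfrac12(n_1^2+\cdots+n_d^2).
\]
Every unit on a connected group is a constant multiple of a character, so a nontrivial $\lambda$ cannot take its values in $[G,G]$. This proves the theorem. No cohomology, homotopy, representation theory of $\SL_2$ or structure theory of reductive groups is involved. The one structure theorem we need is that a connected linear algebraic group without nontrivial tori is unipotent.

Several ideas in the construction are borrowed. Comparing the lattice $R[t]^d$ with its image under an invertible Laurent polynomial matrix is the method of Bass, Heller and Swan~\cite{BHS}. Determinants attached to two commensurable lattices, and their behavior under rescaling of $t$, are standard for loop groups and tame symbols \cite{PS,ADK}. For a coroot of $\SL_2$, the integer $D$ is the Dynkin index, whose positivity also drives the proof in \cite[Proposition~3.4]{AG}. A related principle, that a constant eigenvalue of a Laurent polynomial matrix forces topological triviality, appears in the study of flat bands \cite{CMST,Read}. We use no result from these works.

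Section~\ref{sec:determinant} constructs the unit, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. In Appendix~\ref{sec:examples} the construction is carried out by hand in two cases.

\section{The determinant obstruction}\label{sec:determinant}

In this section $k$ is an algebraically closed field of any characteristic.

\begin{lemma}[Determinants of module automorphisms]\label{lem:det}
Let $R$ be an integrally closed domain with fraction field $F$, and let $\phi$ be an automorphism of a finitely generated $R$-module $M$. Then the determinant of $\phi$ on $F\otimes_RM$ lies in $R^*$.
\end{lemma}

\begin{proof}
An endomorphism of a finitely generated module satisfies a monic polynomial over $R$ \cite[Proposition~2.4]{AM}. So the eigenvalues of $\phi$ are integral over $R$. Their product is then integral and lies in $F$, hence in $R$. The same holds for $\phi^{-1}$.
\end{proof}

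\begin{proposition}[A unit of positive weight]\label{prop:unit}
Let $\lambda(u)=\diag(u^{n_1},\ldots,u^{n_d})$, where the integers $n_j$ are not all zero. Let $Y\subseteq\GL_d(k)$ be an irreducible normal closed subvariety such that
\begin{equation}\label{eq:invariance}
y\lambda(u)\in Y\quad\text{and}\quad\chi_{y\lambda(u)}=\chi_y
\qquad(y\in Y,\ u\in k^*).
\end{equation}
Then $D=\frac12\sum_jn_j^2$ is a positive integer, and there is a unit $f$ on $Y$ with
\begin{equation}\label{eq:weight}
f(y\lambda(u))=u^Df(y)\qquad(y\in Y,\ u\in k^*).
\end{equation}
\end{proposition}

\begin{proof}
The ring $R=k[Y]$ is an integrally closed Noetherian domain; call its fraction field $F$. Let $A\in\GL_d(R)$ be the matrix of coordinate functions, let $t$ be an indeterminate, and put $B=A\lambda(t)$. By \eqref{eq:invariance} we have $\chi_B=\chi_A$. In particular $\det B=\det A$, so $\sum_jn_j=0$. We regard $B$ as an automorphism of $E=R[t,t^{-1}]^d$, the free $R$-module on the monomials $t^me_j$ with $m\in\Z$ and $1\leq j\leq d$.

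\medskip
\noindent\emph{Step 1: two lattices.}
With angle brackets denoting $R$-spans, set
\begin{align*}
L&=\langle t^me_j:m\geq0\rangle,
& P&=\langle t^me_j:0\leq m<-n_j\rangle,\\
L'&=\langle t^me_j:m\geq-n_j\rangle,
& P'&=\langle t^me_j:-n_j\leq m<0\rangle.
\end{align*}
Then $L=P\oplus(L\cap L')$ and $L'=P'\oplus(L\cap L')$. Since $\lambda(t)L'=L$ and $AL=L$, we also have $BL'=L$. The modules $P$ and $P'$ have the same finite number of basis monomials, because $\sum_jn_j=0$. Their exponents satisfy
\begin{equation}\label{eq:exponents}
\sum_{t^me_j\in P}m\;-\sum_{t^me_j\in P'}m
\;=\;\sum_{j=1}^d\frac{n_j(n_j+1)}2\;=\;D.
\end{equation}
Indeed, the index $j$ contributes $0+1+\cdots+(-n_j-1)$ if $n_j<0$, and $1+\cdots+n_j$ if $n_j\geq0$. In particular $D$ is an integer.

\medskip
\noindent\emph{Step 2: the unit.}
The polynomial $\chi_B=\chi_A$ has coefficients in $R$ and constant term in $R^*$. By the Cayley--Hamilton theorem, both $B^d$ and $B^{-1}$ are therefore $R$-linear combinations of $I,B,\ldots,B^{d-1}$. Hence the finitely generated $R$-module
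\[
W=\sum_{i=0}^{d-1}B^i(P+P')
\]
satisfies $BW=W$. Its submodule $S=W\cap L\cap L'$ is finitely generated as well. Since $W$ contains $P$ and $P'$, we have
\[
W\cap L'=P'\oplus S,\qquad W\cap L=P\oplus S,
\]
and $B$ maps the first of these modules isomorphically onto the second.

Choose a bijection from the monomials of $P$ to those of $P'$, and extend it by the identity of $S$ to an isomorphism $\pi:P\oplus S\to P'\oplus S$. Then $\phi=B\pi$ is an automorphism of $M=P\oplus S$. Let $f$ be its determinant on $F\otimes_RM$. By Lemma~\ref{lem:det}, $f\in R^*$.

\medskip
\noindent\emph{Step 3: the weight.}
Fix $u\in k^*$, and define an automorphism $\sigma$ of the $k$-algebra $R[t,t^{-1}]$ by
\[
(\sigma a)(y,t)=a(y\lambda(u),u^{-1}t).
\]
It preserves $R$, and it fixes the entries of $B$, since $y\lambda(u)\lambda(u^{-1}t)=y\lambda(t)$. Acting coordinatewise on $E$, it is a semilinear bijection that commutes with $B$ and multiplies $t^me_j$ by $u^{-m}$. It therefore maps each of $L,L',P,P',W,S$ onto itself.

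If $\pi$ sends the monomial $t^me_i$ of $P$ to $t^{m'}e_j$, then $\sigma\pi\sigma^{-1}$ sends it to $u^{m-m'}t^{m'}e_j$. On $S$ both maps are the identity. Thus
\begin{equation}\label{eq:conjugate}
\sigma\phi\sigma^{-1}=\phi\delta,
\end{equation}
where the $R$-linear map $\delta:M\to M$ is the identity on $S$ and multiplies each monomial of $P$ by the corresponding scalar $u^{m-m'}$. By \eqref{eq:exponents}, $\det\delta=u^D$.

Finally, if $\phi$ has matrix $(a_{ij})$ in a basis $(v_i)$ of $F\otimes_RM$, then $\sigma\phi\sigma^{-1}$ has matrix $(\sigma a_{ij})$ in the basis $(\sigma v_i)$. Taking determinants in \eqref{eq:conjugate} gives $\sigma f=u^Df$, which is \eqref{eq:weight}.
\end{proof}

\section{Characters and the proof of the theorem}\label{sec:proof}

The next lemma is due to Rosenlicht~\cite{Rosenlicht}; see also~\cite{Broughton}. We include a proof for completeness.

\begin{lemma}[Units on a connected group]\label{lem:rosenlicht}
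Let $G$ be a connected linear algebraic group over an algebraically closed field $k$. Every unit $\psi$ on $G$ with $\psi(1)=1$ is a character.
\end{lemma}

\begin{proof}
The right translates of $\psi$ and of $1/\psi$ span finite-dimensional subspaces $V$ and $V'$ of $k[G]$. The pairs $([a],[b])\in\PP(V)\times\PP(V')$ for which $ab$ is constant form a closed set, so its projection $Z\subseteq\PP(V)$ is closed. For such a pair the constant $ab$ is nonzero, as $k[G]$ is a domain. Hence $Z$ misses the hyperplane $a(1)=0$, and is therefore finite. The morphism $g\mapsto[\psi(\,\cdot\,g)]$ takes the connected variety $G$ into $Z$, so it is constant. This means that $\psi(hg)=c(g)\psi(h)$ for some scalars $c(g)$, and $h=1$ gives $c=\psi$.
\end{proof}

We use two textbook facts about a connected linear algebraic group over an algebraically closed field. Its commutator subgroup is closed and connected \cite[\S2.3]{Borel}. If the group contains no nontrivial torus, then it is unipotent, and so nilpotent \cite[\S\S11.5 and~4.8]{Borel}.

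\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k=\overline k$. Condition \eqref{eq:hypothesis} is Zariski closed in $h$, so it holds on $G=K^\circ$.

Suppose that $[G,G]$ contains a nontrivial torus. Then there is a nontrivial algebraic homomorphism $\lambda:k^*\to[G,G]$. After conjugating $x$ and $G$ by the same matrix, we have $\lambda(u)=\diag(u^{n_1},\ldots,u^{n_d})$. The closed subvariety $Y=xG$ is irreducible and smooth, hence normal, and it satisfies \eqref{eq:invariance}. Let $f$ be the unit given by Proposition~\ref{prop:unit}. By Lemma~\ref{lem:rosenlicht}, the function $\psi(g)=f(xg)/f(x)$ is a character of $G$, so it is trivial on $[G,G]$. Consequently
\[
1=\psi(\lambda(u))=u^D\qquad\text{for all }u\in k^*.
\]
This is impossible, because $D>0$ and $k$ is infinite.

The connected group $[G,G]$ thus contains no nontrivial torus. It is therefore nilpotent, and $G$ is solvable. Since $G$ has finite index in $K$, the solvable group $H\cap G$ has finite index in $H$.
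\end{proof}

\begin{remark}[The characteristic]
The integer $D$ occurs only as an exponent, so it does not matter whether the characteristic divides it. In particular, $\lambda$ may be inseparable, and Frobenius twists need no separate treatment.
\end{remark}

\begin{remark}[A weaker hypothesis]
The argument needs the characteristic polynomial to be constant only along the orbits of $\lambda$. Thus, let $k$ be algebraically closed, let $G\leq\GL_d(k)$ be closed and connected, and let $x\in\GL_d(k)$. If a torus $T\leq G$ satisfies $\chi_{xgs}=\chi_{xg}$ for all $g\in G$ and $s\in T$, then $T\cap[G,G]$ is finite. Otherwise this intersection would contain a nontrivial torus, and the proof above would apply with $\lambda$ chosen in it.
\end{remark}

\begin{appendices}
\section{Examples of the construction}\label{sec:examples}

A nontrivial torus can have a coset with constant characteristic polynomial. For such a coset, Proposition~\ref{prop:unit} yields a nontrivial character of the torus, and no contradiction arises. We compute two cases over $\C$, in the notation of its proof. In both, $R=\C[s,s^{-1}]$, right multiplication by $\lambda(u)$ replaces $s$ by $us$, and
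\[
P=Re_2,\qquad P'=Rt^{-1}e_1,\qquad D=1.
\]

\begin{example}[Antidiagonal matrices]
Take $\lambda(u)=\diag(u,u^{-1})$ and
\[
A=\begin{pmatrix}0&s^{-1}\\ s&0\end{pmatrix},\qquad\chi_A=z^2-1.
\]
This is the case $d=2$ of \cite[Example~A.2]{AG}. Here $B(t^{-1}e_1)=se_2$ and $Be_2=s^{-1}t^{-1}e_1$. Hence $W=P\oplus P'$, $S=0$ and $f=s$.
\end{example}

\begin{example}[Larsen's unipotent coset]
The next coset is Larsen's, in the form given in \cite[Example~A.3]{AG}. Take $\lambda(u)=\diag(u,u^{-1},1)$ and
\[
A=\begin{pmatrix}0&s^{-1}&0\\-3s&0&1\\-8s&0&3\end{pmatrix},
\qquad\chi_A=(z-1)^3.
\]
Now
\[
B(t^{-1}e_1)=-3se_2-8se_3,\qquad Be_2=s^{-1}t^{-1}e_1,\qquad Be_3=e_2+3e_3.
\]
So $W=\langle t^{-1}e_1,e_2,e_3\rangle$ and $S=Re_3$. Computing in the basis $e_2,e_3$ of $M$, we find
\[
f=\det\begin{pmatrix}-3s&1\\-8s&3\end{pmatrix}=-s,
\]
again a unit of weight one.
\end{example}
\end{appendices}

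\end{document}
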